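\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}

\DeclareMathOperator{\Comp}{Comp}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\dom}{dom}
\newcommand{\Pm}{\mathcal P_\mu(\mu)}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}

\begin{document}

\title{Fallen Cardinals without Trichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kojman and Shelah that, for $\mu$
singular of countable cofinality, the collapse algebra
$\Comp\Col(\omega_1,\mu^{\aleph_0})$ embeds completely into the completion of
$\mathcal P(\mu)/[\mu]^{<\mu}$. The main part of the original proof applies
the Trichotomy Theorem of pcf theory to a generic cut in an ultraproduct.
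It is replaced here by an elementary argument about intervals of ordinals.

The proof is self-contained.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Completions and distributivity}
A forcing notion $R$, separative or not, determines a complete Boolean algebra
$\Comp R$. The canonical map from $R$ to the nonzero elements of $\Comp R$
preserves order and incompatibility and has dense range, so it sends maximal
antichains to partitions of unity. The following property of such partitions
is the usual first step in showing that $R$ collapses cardinals.

\begin{definition}
A complete Boolean algebra is \emph{$(\kappa,\cdot,\nu)$-nowhere distributive}
if it has partitions of unity $P_\alpha$, $\alpha<\kappa$, such that each
nonzero element meets at least $\nu$ members of some $P_\alpha$.
\end{definition}

\subsection{The quotient algebra}
Let $\mu$ be a singular cardinal of countable cofinality, and put
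$\lambda=\mu^{\aleph_0}$. Call a subset of $\mu$ \emph{small} if its
cardinality is less than $\mu$, and let $\Pm$ be the power set of $\mu$ modulo
the small sets. Balcar and Vop\v enka \cite{BV} found that the distributivity
number of $\Pm$ is $\omega_1$. Balcar and Simon \cite{BS88} sharpened this to
$(\omega_1,\cdot,\lambda)$-nowhere distributivity.

\subsection{The collapse algebra}
The poset $\Col(\omega_1,\lambda)$ consists of the functions from countable
ordinals into $\lambda$, ordered by reverse inclusion. Say that a set of
conditions, or of nonzero elements of a Boolean algebra, is
\emph{$\aleph_1$-closed} if it contains a lower bound for each of its
decreasing $\omega$-sequences. The standard criterion for recognizing
$\Comp\Col(\omega_1,\lambda)$, which goes back to McAloon, reads as follows
(see \cite[1.15]{BS89}).

\begin{theorem}\label{charac}
If a complete Boolean algebra $B$ is $(\omega_1,\cdot,\mu)$-nowhere
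distributive and has an $\aleph_1$-closed dense subset of cardinality at most
$\lambda$, then $B\cong\Comp\Col(\omega_1,\lambda)$.
\end{theorem}

\subsection{The problem and its history}
When $2^\mu=\lambda$ the criterion applies to $\Comp\Pm$. In general it does
not, since consistently $\Pm$ has antichains of size greater than $\lambda$
\cite{Baum}. Balcar and Simon \cite{BS95} conjectured that $\Pm$ collapses
$\lambda$ to $\aleph_1$ nonetheless. Kojman and Shelah \cite{KS} confirmed
this by proving in ZFC that
\begin{equation}\label{emb}
\Comp\Col(\omega_1,\lambda)\lessdot\Comp\Pm,
\end{equation}
where $A\lessdot B$ means that $A$ is isomorphic to a complete subalgebra of
$B$. Singular cardinals of uncountable cofinality were treated later by Shelah
\cite{Sh07}.

The strategy of \cite{KS} is to apply Theorem \ref{charac} to the forcing $Q$
of closed subsets of $\mu$ of size $\mu$, whose density is bounded by club
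guessing. Nowhere distributivity is not inherited by complete subalgebras, so
it has to be proved anew for $Q$, and this occupies most of their argument.
They force with $Q$, obtain an ultrafilter $U$ on $\omega$ and a cut in an
ultraproduct $\prod\mu_n/U$, and exclude the three cases of the Trichotomy
Theorem to show that the lower half of the cut has cofinality $\omega_1$. An
inverse system of lexicographic products then shows that a name for a cofinal
sequence has many possible values.

\subsection{Description of the proof}
We prove (\ref{emb}) without the generic ultrafilter, the ultraproduct, the
Trichotomy Theorem or the inverse system. Their place is taken by one
observation: any condition has an extension which is covered by countably many
intervals missing a prescribed small set. We apply this $\omega_1$ times,
always avoiding the right endpoints of the earlier intervals. If the resulting
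antichains did not witness nowhere distributivity, a single further application
would avoid all the relevant endpoints at once. That would produce an infinite
decreasing sequence of ordinals.

This argument, Lemma \ref{nwd} below, is the contribution of the present note.
The passage to closed sets (Lemma \ref{proj}), the use of club guessing and the
final appeal to Theorem \ref{charac} are due to Kojman and Shelah. Their
arguments for density and closure are merged with the above observation in
Lemma \ref{diag}, which needs neither a normal form for conditions nor an
elementary submodel.

\subsection{Notation and preliminaries}
For $p\subseteq\mu$ let $\acc p=\{\delta<\mu:0<\delta=\sup(p\cap\delta)\}$. The
set $p$ is \emph{closed} if $\acc p\subseteq p$. An \emph{interval} is a set of
ordinals $[a,b]$ with $a\le b<\mu$; thus every interval has a largest element,
its \emph{right endpoint}.

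Besides Theorem \ref{charac} we use the easiest case of Shelah's club guessing
theorem \cite[Chapter III]{Sh94}.

\begin{theorem}[Club Guessing]\label{guess}
Let $\kappa$ be regular and uncountable, and let $\gamma$ be an ordinal of
cofinality $\kappa^{++}$. There is a family $F_\gamma$ of at most $|\gamma|$
closed subsets of $\gamma$, each of order type $\kappa+1$, such that every club
of $\gamma$ includes a member of $F_\gamma$.
\end{theorem}

Both theorems are also used in \cite{KS}, where they are quoted. For
completeness we recall their proofs in Section \ref{remarks}.

\section{The proof}

Fix uncountable regular cardinals $\mu_0<\mu_1<\cdots$ with supremum $\mu$.
Let $P=[\mu]^\mu$, where $p\le p'$ means that $p\setminus p'$ is small. Then
$\Comp P=\Comp\Pm$.

\begin{theorem}[Kojman and Shelah]\label{main}
For every singular $\mu$ of countable cofinality,
$\Comp\Col(\omega_1,\mu^{\aleph_0})\lessdot\Comp\Pm$.
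\end{theorem}

\begin{proof}
Let $Q$ be the set of closed members of $P$, with the inherited order. Finitely
many members of $Q$ have a common extension exactly when their intersection has
size $\mu$.

\begin{lemma}\label{proj}
$\Comp Q\lessdot\Comp P$.
\end{lemma}

\begin{proof}
The map $p\mapsto\acc p$ sends $P$ into $Q$. It preserves order, because
$\acc p\subseteq\acc p'\cup\acc(p\setminus p')$ and a small set has fewer than
$\mu$ accumulation points. Given $p\in P$ and $q\le\acc p$ in $Q$, put
\[
q'=q\cap\acc p,\qquad p'=\{\min(p\setminus(\alpha+1)):\alpha\in q'\}.
\]
The points of $q'$ and $p'$ alternate. So $p'\subseteq p$ has size $\mu$, and
$\acc p'=\acc q'\subseteq q$.

It follows that the preimage under $\acc$ of a dense open subset of $Q$ is
dense in $P$. Hence, if $G$ is $P$-generic, $\{\acc p:p\in G\}$ generates a
$Q$-generic filter $H$. Every $q\in Q$, viewed as a condition in $P$, forces
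$q\in H$, since $\acc q\subseteq q$. Thus sending $b\in\Comp Q$ to the Boolean
value of ``some member of $H$ lies below $b$'' is a complete embedding.
\end{proof}

\begin{definition}
A \emph{cover} of $q\in Q$ is a countable family $\cI$ of intervals with
$q\subseteq\bigcup\cI$. It \emph{avoids} a set $Z$ if
$Z\cap\bigcup\cI=\emptyset$.
\end{definition}

\begin{lemma}\label{diag}
There is $D\subseteq Q$ with $|D|\le\lambda$ and the following property.
Suppose that $Z\subseteq\mu$ is small, and that $q_n\in Q$ and
$|q_0\cap\dots\cap q_n|=\mu$ for all $n<\omega$. Then some $d\in D$ extends
every $q_n$ and has a cover avoiding $Z$.
\end{lemma}

\begin{proof}
Let $F$ be the union of the families $F_\gamma$ of Theorem \ref{guess}, over
all $\gamma<\mu$ whose cofinality is $\mu_n^{++}$ for some $n$. Let $D$ consist
of those members of $Q$ which are countable unions of members of $F$. As
$|F|\le\mu$, we have $|D|\le\lambda$.

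For each $n$, cut the closed set $q_0\cap\dots\cap q_n$ into $\mu$ consecutive
blocks of order type $\mu_n^{++}$. Their convex hulls are pairwise disjoint, so
the hull of some block misses the small set $Z\cup\mu_n$. This block is a club
in its supremum $\gamma<\mu$, so it includes some $c_n\in F_\gamma$, of order
type $\mu_n+1$.

The set $d=\bigcup_n c_n$ has size $\mu$, and it is closed because each $c_n$
is closed and $\min c_n\ge\mu_n$. So $d\in D$. Also $d\le q_n$, since
$d\setminus q_n\subseteq\bigcup_{i<n}c_i$. The intervals $[\min c_n,\max c_n]$
form a cover of $d$ avoiding $Z$.
\end{proof}

In particular, $Q$ is $\aleph_1$-closed, and every condition has an extension
in $D$ with a cover avoiding a given small set. If the images of
$d_0,d_1,\ldots\in D$ decrease in $\Comp Q$, then any finitely many of the
$d_n$ have a common extension, and the lemma applies to them. So the image of
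$D$ is an $\aleph_1$-closed dense subset of $\Comp Q$ of size at most
$\lambda$. One hypothesis of Theorem \ref{charac} remains to be checked.

\begin{lemma}\label{nwd}
$\Comp Q$ is $(\omega_1,\cdot,\mu)$-nowhere distributive.
\end{lemma}

\begin{proof}
By recursion on $\alpha<\omega_1$ we choose a maximal antichain
$W_\alpha\subseteq Q$, and a cover $\cI_\alpha(w)$ of each $w\in W_\alpha$, so
that:
\begin{itemize}
\item[$(*)$] if $\beta<\alpha$ and $w\in W_\alpha$, then $w$ extends some
$v\in W_\beta$, and $\cI_\alpha(w)$ avoids $\{\max I:I\in\cI_\beta(v)\}$.
\end{itemize}
At stage $\alpha$, by $\aleph_1$-closure, any condition has an extension which
lies below some $v_\beta\in W_\beta$ for each $\beta<\alpha$. The covers
$\cI_\beta(v_\beta)$ have only countably many right endpoints in all, so by
Lemma \ref{diag} a further extension has a cover avoiding them. Thus the
conditions which admit a cover as in $(*)$ are dense. Let $W_\alpha$ be a
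maximal antichain of such conditions.

Suppose that some $q\in Q$ is compatible with fewer than $\mu$ members of each
$W_\alpha$. Later antichains refine earlier ones, so the number of these
members is nondecreasing in $\alpha<\omega_1$. As $\mu$ has countable
cofinality, this number is bounded by a single $\mu_n$. Therefore
\[
Z=\{\max I:\ \alpha<\omega_1,\ w\in W_\alpha\text{ is compatible with }q,\
I\in\cI_\alpha(w)\}
\]
is small. By Lemma \ref{diag}, some $r\le q$ has a cover $\cJ$ avoiding $Z$.

Using $\aleph_1$-closure, choose a decreasing sequence
$\langle r_\alpha:\alpha<\omega_1\rangle$ below $r$ and conditions
$w_\alpha\in W_\alpha$ with $r_\alpha\le w_\alpha$. Since
$w_\alpha\cap r\ne\emptyset$, some $I_\alpha\in\cI_\alpha(w_\alpha)$ intersects
some $J_\alpha\in\cJ$. Put $z_\alpha=\max I_\alpha$. The $w_\alpha$ are
compatible with $q$ and with one another, so the definition of $Z$ and $(*)$
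give
\[
z_\alpha\in Z,\qquad\text{and}\qquad z_\beta\notin I_\alpha\quad
\text{for }\beta<\alpha.
\]

As $\cJ$ is countable, there is $J\in\cJ$ for which
$A=\{\alpha:J_\alpha=J\}$ is infinite. Let $x=\max J$. For $\alpha\in A$ the
interval $I_\alpha$ meets $J$, while its right endpoint is not in $J$. Hence
$x\in I_\alpha$ and $x<z_\alpha$. Now let $\beta<\alpha$ be in $A$. The
interval $I_\alpha$ contains $x$ and omits the larger ordinal $z_\beta$, so
$z_\alpha<z_\beta$. Thus $\langle z_\alpha:\alpha\in A\rangle$ is an infinite
decreasing sequence of ordinals, a contradiction.
\end{proof}

Theorem \ref{charac} now gives $\Comp Q\cong\Comp\Col(\omega_1,\lambda)$, and
Theorem \ref{main} follows by Lemma \ref{proj}.
\end{proof}

The two conjectures of Balcar and Simon which were settled in \cite{KS} are
quick consequences.

\begin{corollary}
Forcing with $\Pm$ preserves $\aleph_1$ and collapses $\mu^{\aleph_0}$ to
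$\aleph_1$.
\end{corollary}

\begin{proof}
By Theorem \ref{main}, $P$ adds a function $\varphi$ from $\omega_1$ onto
$\lambda$. Moreover $P$ is $\aleph_1$-closed: a decreasing sequence
$\langle p_n:n<\omega\rangle$ has the lower bound $\bigcup_n c_n$, where $c_n$
is any subset of $p_0\cap\dots\cap p_n$ of size $\mu_n$.
\end{proof}

\begin{corollary}
The least number of nowhere dense sets which cover the space $U(\mu)$ of
uniform ultrafilters on $\mu$ is $\aleph_2$.
\end{corollary}

\begin{proof}
The clopen sets $\hat p=\{u:p\in u\}$, $p\in P$, form a base of the compact
space $U(\mu)$. Given $\aleph_1$ nowhere dense sets, the $\aleph_1$-closure of
$P$ yields a decreasing sequence $\langle p_\alpha:\alpha<\omega_1\rangle$ such
that $\hat p_\alpha$ misses the $\alpha$-th set. By compactness some point
belongs to all the $\hat p_\alpha$, and so is not covered.

For $\xi<\omega_2$ let $O_\xi$ be the union of those $\hat p$ for which there
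is $\alpha<\omega_1$ with $p\Vdash\varphi(\alpha)=\xi$. This set is open, and
it is dense because $\varphi$ is forced to be onto. An ultrafilter lying in
every $O_\xi$ would contain two conditions which force different values of the
same $\varphi(\alpha)$. Their intersection would be small, contrary to
uniformity. So the complements of the $O_\xi$ cover $U(\mu)$.
\end{proof}

\section{Concluding remarks}\label{remarks}

We begin by recalling the standard proofs of the two general facts stated in
the introduction.

\begin{proof}[Proof of Theorem \ref{guess}]
For each $\delta<\gamma$ of cofinality $\kappa$ fix a club $C_\delta$ of
$\delta$ of order type $\kappa$. For a club $E$ of $\gamma$, let $F(E)$ consist
of the sets $(C_\delta\cap E)\cup\{\delta\}$, where $\delta<\gamma$ is an
accumulation point of $E$ of cofinality $\kappa$. As $\kappa$ is uncountable,
these are closed sets of order type $\kappa+1$.

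If no $F(E)$ is as required, build decreasing clubs $E_i$ of $\gamma$, for
$i<\kappa^+$, taking intersections at limits, so that $E_{i+1}$ includes no
member of $F(E_i)$. The club $\bigcap_iE_i$ has an accumulation point
$\delta<\gamma$ of cofinality $\kappa$. Since $\delta\in E_{i+1}$, we have
$C_\delta\cap E_i\not\subseteq E_{i+1}$ for every $i$. So the sets
$C_\delta\cap E_i$ strictly decrease $\kappa^+$ times, although
$|C_\delta|=\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{charac}]
Let $D$ be the dense set and $P_\alpha$, $\alpha<\omega_1$, the partitions in
the hypothesis. Since $D$ is $\aleph_1$-closed, countably many partitions of
unity always have a common refinement, formed by the nonzero meets of one
member from each. So we may assume that $P_\alpha$ refines $P_\beta$ for
$\beta<\alpha$.

First, every $b>0$ meets $\lambda$ pairwise disjoint members of
$\bigcup_\alpha P_\alpha$. To see this, choose $d_s\in D$ and
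$\alpha_s<\omega_1$ for $s\in\mu^{<\omega}$ so that $d_\emptyset\le b$, and the
$d_{s^\frown\xi}$, $\xi<\mu$, lie below $d_s$ and below distinct members of
$P_{\alpha_s}$. For $\eta:\omega\to\mu$ the element
$\bigwedge_n d_{\eta\restriction n}$ is nonzero, so it meets some
$w_\eta\in P_\alpha$, where $\alpha=\sup_n\alpha_{\eta\restriction n}$. If
$\eta$ and $\eta'$ split at $s$, then $w_\eta$ and $w_{\eta'}$ lie below
distinct members of $P_{\alpha_s}$, and so are disjoint.

Since $|D|\le\lambda$, we can therefore choose by recursion distinct
$v_d\in\bigcup_\alpha P_\alpha$, for $d\in D$, with $d\wedge v_d>0$. Extend the
disjoint family $\{d\wedge v_d:v_d\in P_\alpha\}$ to a partition of unity
$R_\alpha$. Then $\bigcup_\alpha R_\alpha$ is dense in $B$.

Now define $b_s>0$ for $s\in\Col(\omega_1,\lambda)$, starting with
$b_\emptyset=1$. Let $\{b_{s^\frown\xi}:\xi<\lambda\}$ be a partition of $b_s$
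into exactly $\lambda$ members of $D$, each below a member of $R_{\dom s}$.
One exists because there are $\lambda$ disjoint nonzero elements below $b_s$,
and $|D|\le\lambda$. For $s$ of limit length put
$b_s=\bigwedge_{\beta<\dom s}b_{s\restriction\beta}$, which is nonzero by the
closure of $D$. By induction each level $\{b_s:\dom s=\alpha\}$ is a partition
of unity. Level $\alpha+1$ refines $R_\alpha$, so the $b_s$ are dense in $B$.
Hence $s\mapsto b_s$ is a dense embedding of $\Col(\omega_1,\lambda)$ into $B$.
\end{proof}

Club guessing serves only to secure the bound $|D|\le\lambda$ in Lemma
\ref{diag}. Without that bound one may take $c_n$ to be the initial segment of
order type $\mu_n+1$ of the chosen block. This choice also works for sets which
are not closed, so the proof of Lemma \ref{nwd} applies to $P$ as well as to
$Q$.

Finally, the last paragraph of the proof of Lemma \ref{nwd} has an ancestor
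inside the proof of the Trichotomy Theorem (see \cite{Sh94} and the appendix of
\cite{Koj}). There, too, small sets of ordinals are enlarged repeatedly, and
the process must stop because otherwise some coordinate would carry an infinite
decreasing sequence. That device is Shelah's. Applied directly to covers of
conditions, it makes the theory of exact upper bounds unnecessary for Theorem
\ref{main}.

\end{document}
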